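\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hm}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\StMod}{StMod}
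\DeclareMathOperator{\stperm}{stperm}
\DeclareMathOperator{\StPerm}{StPerm}
\DeclareMathOperator{\supp}{supp}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\Db}{\mathrm{D}_{\mathrm{b}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}
\newcommand{\Keq}{\cK_{\textup{eq-perf}}}


\begin{document}

\title{Blocks, defect and the stable permutation category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We split the stable permutation category of an arbitrary finite group into indecomposable triangulated categories. A block contributes a single factor unless its defect group is cyclic or generalized quaternion, and we identify the factors in those cases. We also show that the idempotent-completion in the definition of this category is necessary exactly when $p^2$ divides the order of the group.
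\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $k$ denotes a field of characteristic $p>0$ and $G$ a finite group. Balmer and Gallauer~\cite{BG26} attach to them the \emph{stable permutation category} $\StPerm(G;k)$, whose compact part is
\[
\stperm(G;k)=\big(\cK(G)/\Keq(G)\big)^\natural.
\]
Here $\cK(G)$ is the bounded homotopy category of finitely generated $p$-permutation modules, $\Keq(G)$ consists of the complexes all of whose Brauer quotients are perfect, and $\natural$ is idempotent-completion. Their main theorem \cite[Theorem~1.2]{BG26} says that $\StPerm(G;k)$ is indecomposable as a \emph{tensor}-triangulated category, provided that the Sylow $p$-subgroups of~$G$ are neither cyclic nor generalized quaternion.

That theorem concerns one object, the unit, and it does not see factors that are not tensor ideals. Such factors abound, because every block~$b$ of~$kG$ cuts out a triangulated factor $\StPerm(b)$. We determine all triangulated factors, for every group and every field. For a finite $p$-group~$Q$, set
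\[
c(Q)=\begin{cases}
n&\text{if $Q$ is cyclic of order $p^n$, $n\ge0$,}\\
2&\text{if $Q$ is generalized quaternion,}\\
1&\text{otherwise.}
\end{cases}
\]
For a $p$-subgroup $S\le G$, write $\Weyl{G}{S}=N_G(S)/S$, and let $b_S$ be the image in $k(\Weyl{G}{S})$ of the Brauer image $\Br_S(b)$ of the block idempotent.

\begin{Thm}[Theorem~\ref{Thm:blocks}]
\label{Thm:blocks-intro}
Let $b$ be a block of~$kG$ with defect group~$D$. Then $\StPerm(b)$ is the product of exactly $c(D)$ indecomposable triangulated categories. In particular, it is indecomposable if $D$ is neither cyclic nor generalized quaternion. In those two cases the decompositions are, respectively,
\[
\prod_{S<D}\StMod\big(k(\Weyl{G}{S})\,b_S\big)
\qquad\text{and}\qquad
\StPerm(b_{Z(D)})\times\StMod(kGb).
\]
\end{Thm}

The same number governs the decomposition of the generators.

\begin{Thm}[Theorem~\ref{Thm:modules}]
\label{Thm:modules-intro}
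An indecomposable $p$-permutation $kG$-module with vertex~$Q$ becomes a direct sum of exactly $c(Q)$ indecomposable objects in $\stperm(G;k)$.
\end{Thm}

The theorem of Balmer and Gallauer is the case of the trivial module in Theorem~\ref{Thm:modules-intro}. It also follows from the case of the principal block in Theorem~\ref{Thm:blocks-intro}.

Connectedness of a support, which is their method, cannot prove Theorem~\ref{Thm:blocks-intro}. Indeed, Carlson and Rickard~\cite{CR} have shown that the modules of one block supported on a single line can break up further in the stable module category. Our tool is an extension of the Brauer quotient $M\mapsto M(T)$ to all morphisms of $\stperm(G;k)$ between $p$-permutation modules. It turns a triangulated factor into a set of Brauer pairs, to which the local methods of Alperin and Brou\'e~\cite{AB79} apply.

One can ask for a still stronger form of indecomposability, the absence of semi-orthogonal decompositions. The answer depends on more than the defect group.

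\begin{Thm}[Theorem~\ref{Thm:sod} and Proposition~\ref{Prop:sod}]
\label{Thm:sod-intro}
If $P$ is a $p$-group, every semi-orthogonal decomposition of $\stperm(P;k)$ is orthogonal. On the other hand, for $p$ odd and $G=D_{2p}\times C_p$, the indecomposable category $\stperm(G;k)$ has a non-trivial semi-orthogonal decomposition.
\end{Thm}

Finally, we answer the question raised in \cite[Remark~2.14]{BG26}.

\begin{Thm}[Theorem~\ref{Thm:idempotent}]
\label{Thm:idempotent-intro}
The Verdier quotient $\cK(G)/\Keq(G)$ is idempotent-complete if and only if $p^2$ does not divide~$|G|$. For $k$ algebraically closed, its factor corresponding to a block with defect group~$D$ is idempotent-complete if and only if $|D|\le p$.
\end{Thm}

Since \cite{BG26} appeared, G\'omez and Miller~\cite{GM26} have described the spectrum of $\cK(G)$ by a twisted cohomology ring for every~$G$, and Gallauer and Miller have determined its periodic locus \cite[Appendix~B]{Gal}. We do not need those results. From~\cite{BG26} we use the basic properties of the category, a lemma on $p$-groups, and the decomposition for cyclic and generalized quaternion $p$-groups.

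Section~\ref{sec:prelim} collects the background and Section~\ref{sec:brauer} constructs the Brauer quotients of stable morphisms. We bound the number of factors from above in Section~\ref{sec:indec} and exhibit the factors in Section~\ref{sec:dec}. Sections~\ref{sec:sod} and~\ref{sec:idem} prove Theorems~\ref{Thm:sod-intro} and~\ref{Thm:idempotent-intro}.

\section{Blocks and terminal subgroups}
\label{sec:prelim}

We drop $k$ from the notation and use the same symbol for a complex in $\cK(G)$ and for its image in $\stperm(G)$. The symbol $<$ denotes proper inclusion, and `tt' stands for `tensor-triangulated'.

\begin{Rec}
\label{Rec:functors}
The category $\cK(G)$ is the compact part of the big tt-category $\DPerm(G)$. The canonical functor $\cK(G)\to\Db(kG)$ is a Verdier quotient \cite[Theorem~5.13]{BG23}, hence so is $\cK(G)\to\stmod(kG)$. The modules $k(G/Q)$, for $p$-subgroups~$Q$, generate $\cK(G)$, $\stperm(G)$ and $\stmod(kG)$ as thick subcategories.

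For a $p$-subgroup $S\le G$, the Brauer quotient $kX\mapsto kX^S$ defines a tt-functor $\Psi^S\colon\cK(G)\to\cK(\Weyl{G}{S})$. These functors commute with restriction and conjugation, and $\Psi^{S'/S}\Psi^S\cong\Psi^{S'}$ if $S\le S'$ are both normal \cite[\S\,5]{BG25}. The~$\Psi^S$, conjugation, restriction and its two-sided adjoint induction all pass to $\stperm$ and $\StPerm$. There, restriction to a Sylow $p$-subgroup is faithful \cite[Corollary~4.2, Remark~4.6]{BG26}. We write
\[
\bar\Psi^S\colon\stperm(G)\xrightarrow{\ \Psi^S\ }\stperm(\Weyl{G}{S})\longrightarrow\stmod\big(k(\Weyl{G}{S})\big).
\]
For every $X\in\stperm(G)$, the object $X\oplus\Sigma X$ is isomorphic to a complex. By the definition of $\Keq(G)$, an object killed by all the $\bar\Psi^S$ is therefore zero.
\end{Rec}

\begin{Rec}
\label{Rec:spectrum}
By \cite{BG25}, as summarized in \cite[\S\,3]{BG26}, the space $\Spc(\cK(G))$ is noetherian. It is the disjoint union, over the conjugacy classes of $p$-subgroups~$S$, of strata $\cV_{\Weyl{G}{S}}\cong\Spc(\Db(k(\Weyl{G}{S})))$ embedded by $\psi^S=\Spc(\Psi^S)$. The stratum $\cV_G$ of the trivial subgroup is open. The stratum of~$S$ contains exactly one closed point~$\cM(S)$, and $\Spc(\stperm(G))$ is the complement of these closed points. If $S$ is normal, then $\psi^S$ is a closed embedding sending $\cM(H/S)$ to~$\cM(H)$ \cite[Proposition~7.18]{BG25}. If $E\ne1$ is elementary abelian, then $\Spc(\stperm(E))$ is irreducible \cite[Proposition~15.11]{BG25}.

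In $\cK(G)$ and in $\stperm(G)$, objects with disjoint supports are orthogonal and have zero tensor product. A partition of the support of an object into two closed subsets comes from a direct sum decomposition of that object \cite[\S\,2]{Bal07}.
\end{Rec}

\begin{Rec}
\label{Rec:brauer}
For a $p$-permutation module~$M$ we write $M(T)$ for $\Psi^T(M)$, often viewed as a $kN_G(T)$-module. It is a quotient of the fixed points~$M^T$. If $T\trianglelefteq V$ are $p$-subgroups, then $M(T)(V)=M(V)$, compatibly with the action of $N_G(T)\cap N_G(V)$. Multiplication by $z\in(kG)^T$ induces multiplication by $\Br_T(z)$ on~$M(T)$, where $\Br_T\colon(kG)^T\to kC_G(T)$ is the Brauer homomorphism.

Let $M$ be indecomposable with vertex~$Q$. Then $M$ is a summand of $k(G/Q)$, we have $M(T)\ne0$ exactly when $T$ is conjugate to a subgroup of~$Q$, and $M(Q)$ is an indecomposable projective $k(\Weyl{G}{Q})$-module \cite{Bro85}. Conversely, if $M(V)$ has a non-zero projective $k(\Weyl{G}{V})$-summand, then $V$ is a vertex of~$M$. As $M(V)$ is a summand of the restriction of~$M$ to $N_G(V)$, this is the theorem of Burry--Carlson and Puig \cite[\S\,3.12]{Ben91}.
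\end{Rec}

\begin{Rec}
\label{Rec:pairs}
A block is a primitive central idempotent. Let $b$ be a block of~$kG$ with defect group~$D$. The indecomposable $kGb$-modules have vertices in~$D$. A \emph{$b$-Brauer pair} $(T,e)$ consists of a $p$-subgroup~$T$ and a block $e$ of $kC_G(T)$ with $\Br_T(b)e=e$. There is a family of $b$-Brauer pairs $(T,e_T)$, indexed by the subgroups $T\le D$, with two properties:
\begin{enumerate}[\rm(a)]
\item every $b$-Brauer pair is $G$-conjugate to some $(T,e_T)$;
\item if $T\trianglelefteq T'\le D$, then $e_T$ is $T'$-stable and $\Br_{T'}(e_T)\,e_{T'}=e_{T'}$.
\end{enumerate}
See \cite{AB79}, and \cite[\S\,2]{BKY} for a treatment over arbitrary fields.
\end{Rec}

\begin{Def}
\label{Def:decomposition}
A \emph{decomposition} of a triangulated category is a finite family of pairwise orthogonal triangulated subcategories, the \emph{factors}, such that every object is a direct sum of objects of the factors. A non-zero triangulated category is \emph{indecomposable} if it has no decomposition with two non-zero factors.

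A central idempotent $b$ of~$kG$ acts naturally on complexes, hence on the objects of $\StPerm(G)$. We denote by $\StPerm(b)$ the factor on which it acts as the identity, and by $\stperm(b)$ its compact part. The latter is generated by the $p$-permutation $kGb$-modules.
\end{Def}

\begin{Rem}
\label{Rem:big}
The decompositions of a compactly generated triangulated category correspond to those of its compact part. In one direction we intersect with the compacts, and in the other we take the generated localizing subcategories. So it is enough to study $\stperm$.
\end{Rem}

The number $c(Q)$ has the following meaning.

\begin{Def}
For $p$-groups $T<T'$ we write $T\prec T'$ if $[T':T]=p$ and $T'$ is not cyclic. A subgroup $T$ of a $p$-group~$Q$ is \emph{terminal in~$Q$} if $T\ne1$ and there is no $T'$ with $T\prec T'\le Q$.
\end{Def}

\begin{Lem}
\label{Lem:terminal}
A $p$-group~$Q$ has exactly $c(Q)$ terminal subgroups, and they are all characteristic in~$Q$.
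\end{Lem}

\begin{proof}
In a cyclic group every non-trivial subgroup is terminal. By the bottleneck lemma \cite[Lemma~5.4]{BG26}, a $p$-group with a proper terminal subgroup is cyclic or generalized quaternion. It remains to treat $Q$ generalized quaternion, with center~$Z$. Its subgroups of order~$4$ are cyclic, so $Z$ is terminal. Any other subgroup $1<T<Q$ strictly contains~$Z$. The dihedral group $Q/Z$ has no proper terminal subgroup, so $T/Z\prec T'/Z$ for some~$T'$, and then $T\prec T'$. Thus the terminal subgroups are $Z$ and~$Q$.
\end{proof}

\section{Brauer quotients of stable morphisms}
\label{sec:brauer}

The functor $\bar\Psi^T$ forgets the projective summands of~$M(T)$, and these are the summands that detect vertices. We recover them by taking fixed points under the Frattini subgroup~$\Phi(T)$ instead.

Let $T\ne1$ be a $p$-group and $S<T$. Then $\Weyl{T}{S}$ is a non-trivial $p$-group, so the stable endomorphism ring of its trivial module is~$k$. Hence $\bar\Psi^S$ defines a homomorphism of $k$-algebras
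\[
\lambda_{T,S}\colon\End_{\stperm(T)}(\unit)\longrightarrow k.
\]
We put $\lambda_T=\lambda_{T,\Phi(T)}$.

\begin{Lem}
\label{Lem:lambda}
These homomorphisms have the following properties.
\begin{enumerate}[\rm(a)]
\item If $S<R\le T$, then $\lambda_{T,S}=\lambda_{R,S}\circ\Res^T_R$.
\item If $\Phi(T)\le S<T$, then $\lambda_{T,S}=\lambda_T$.
\item If $R<T$, then $\lambda_T$ kills every endomorphism that factors through $k(T/R)$.
\item If $T\prec T'$, then $\lambda_{T'}=\lambda_T\circ\Res^{T'}_T$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) is the compatibility of $\Psi^S$ with restriction.

For (b), we apply $\Psi^{\Phi(T)}$ and thereby assume that $T$ is elementary abelian. It suffices to show that $\lambda_{T,1}(a)=0$ implies $\lambda_{T,S}(a)=0$. If $\lambda_{T,1}(a)=0$, the closed set $\supp(\cone(a))$ contains the non-empty open subset $\Spc(\stmod(kT))$ of the irreducible space $\Spc(\stperm(T))$. So it is the whole space. Then $\bar\Psi^S(\cone(a))\ne0$, and the scalar $\lambda_{T,S}(a)$ is not invertible.

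For (c), choose a maximal subgroup $S$ containing~$R$. The $T/S$-set $(T/R)^S$ is empty or free, so $\bar\Psi^S(k(T/R))=0$. Now use~(b).

For (d), let $S=\Phi(T')$. As $T'$ is not cyclic, we have $\Phi(T)\le S<T$. By (a) and~(b) we get $\lambda_{T'}=\lambda_{T,S}\circ\Res^{T'}_T=\lambda_T\circ\Res^{T'}_T$.
\end{proof}

\begin{Prop}
\label{Prop:brauer}
To every morphism $f\colon M\to N$ in $\stperm(G)$ between $p$-permutation modules and every non-trivial $p$-subgroup $T\le G$ one can associate a linear map $f(T)\colon M(T)\to N(T)$, in such a way that the following hold.
\begin{enumerate}[\rm(a)]
\item The assignment $f\mapsto f(T)$ is $k$-linear and functorial. On module homomorphisms it is the usual Brauer quotient.
\item We have $f({}^gT)\circ g=g\circ f(T)$ for $g\in G$. In particular, $f(T)$ is $kN_G(T)$-linear.
\item If $T\prec T'$, then $f(T')$ is the Brauer quotient of $f(T)$ at~$T'$.
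\item If $f$ is an idempotent endomorphism and $f(T)=0$ for all~$T$, then $f=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
An additive functor extends to direct summands, and so do the four properties. We may therefore take $M=kX$ and $N=kY$ for finite $G$-sets $X$ and~$Y$. A point $x\in X^T$ gives $kT$-linear maps $\iota_x\colon k\to kX$ and $\pi_x\colon kX\to k$, the inclusion and the projection of the coordinate~$x$. Define $f(T)\colon kX^T\to kY^T$ by the matrix
\[
f(T)_{y,x}=\lambda_T\big(\pi_y\circ\Res^G_T(f)\circ\iota_x\big).
\]

The identity of $\Res^G_T(kY)$ differs from $\sum_{y\in Y^T}\iota_y\pi_y$ by a map that factors through a sum of modules $k(T/R)$ with $R<T$. So Lemma~\ref{Lem:lambda}(c) gives functoriality, and the rest of~(a) is clear. Multiplication by~$g$ is a natural isomorphism from the $g$-conjugate of $\Res^G_T$ to $\Res^G_{{}^gT}$. It matches $\iota_x$ and $\pi_y$ with $\iota_{gx}$ and~$\pi_{gy}$, while conjugation matches $\lambda_T$ with $\lambda_{{}^gT}$. This gives~(b). By Lemma~\ref{Lem:lambda}(d), the matrix of $f(T')$ is the submatrix of $f(T)$ indexed by $Y^{T'}\times X^{T'}$, which is~(c).

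For (d), it suffices to show that $\Res^G_T(f)=0$ for all $p$-subgroups~$T$, since restriction to a Sylow subgroup is faithful. We use induction on~$|T|$, starting from $\stperm(1)=0$. Suppose that $f$ vanishes on all $R<T$. By the two adjunctions, $\Res^G_T(f)$ has zero composite with every morphism from or to $k(T/R)$. Hence
\[
\Res^G_T(f)=\sum_{x,y\in X^T}\iota_y\,a_{y,x}\,\pi_x,
\qquad\text{where }a_{y,x}=\pi_y\Res^G_T(f)\,\iota_x.
\]
Let $S<T$. If $S$ is maximal in~$T$, then $\lambda_{T,S}(a_{y,x})=f(T)_{y,x}=0$ by Lemma~\ref{Lem:lambda}(b). Otherwise there is $R$ with $S<R<T$, and $\lambda_{T,S}(a_{y,x})=0$ by Lemma~\ref{Lem:lambda}(a). So the image of the idempotent $\Res^G_T(f)$ is killed by every $\bar\Psi^S$, the case $S=T$ being trivial. This image is therefore zero.
\end{proof}

\section{Indecomposability}
\label{sec:indec}

In this section we prove the upper bounds in Theorems~\ref{Thm:blocks-intro} and~\ref{Thm:modules-intro}. In both cases, each piece of a decomposition will be given a terminal subgroup of its own.

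\begin{Prop}
\label{Prop:upper-modules}
Let $M$ be an indecomposable $p$-permutation module with vertex~$Q$. If $M$ is a direct sum of $m$ non-zero objects of $\stperm(G)$, then $m\le c(Q)$.
\end{Prop}

\begin{proof}
Let $f_1,\dots,f_m$ be the corresponding orthogonal idempotents. By Proposition~\ref{Prop:brauer}(d), we can choose for each~$j$ a non-trivial $p$-subgroup $T_j$ that is maximal with $f_j(T_j)\ne0$. Let $L_j$ be an indecomposable summand of the image of $f_j(T_j)$. It is a $p$-permutation $kN_G(T_j)$-module on which $T_j$ acts trivially, so it has a vertex $V_j\ge T_j$.

We claim that $T_j$ is terminal in~$V_j$. Suppose that $T_j\prec T'\le V_j$. Then $L_j(T')$ is non-zero, and it is a summand of the image of $f_j(T')$ by Proposition~\ref{Prop:brauer}(c). This contradicts the maximality of~$T_j$.

By Lemma~\ref{Lem:terminal}, it follows that $N_G(V_j)\le N_G(T_j)$. Thus $L_j(V_j)$ is a non-zero projective $k(\Weyl{G}{V_j})$-summand of $M(V_j)$, and $V_j$ is a vertex of~$M$ (Recollection~\ref{Rec:brauer}). After conjugating our choices, we may assume that $V_j=Q$ for all~$j$.

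If $T_i=T_j$ with $i\ne j$, then $L_i\oplus L_j$ is a summand of $M(T_j)$. So $L_i(Q)\oplus L_j(Q)$ is a summand of the indecomposable module~$M(Q)$, which is absurd. Hence $T_1,\dots,T_m$ are distinct terminal subgroups of~$Q$.
\end{proof}

We turn to decompositions of the category. By a \emph{projector} we mean an idempotent endomorphism $\eps$ of the identity functor of $\stperm(G)$ such that $\eps_{\Sigma X}=\Sigma\eps_X$ for all~$X$. The projection onto a factor is a projector.

\begin{Lem}
\label{Lem:projector}
Let $\eps$ be a projector and $T\le G$ a non-trivial $p$-subgroup. There is a unique central idempotent $z_T$ of $kC_G(T)$ such that $\eps_M(T)$ is multiplication by~$z_T$ for every $p$-permutation module~$M$. Moreover, ${}^gz_T=z_{{}^gT}$ for all $g\in G$, and $\Br_{T'}(z_T)=z_{T'}$ whenever $T\prec T'$.
\end{Lem}

\begin{proof}
Put $W=\Weyl{G}{T}$. The kernel of $kC_G(T)\to kW$ is nilpotent, so a central idempotent of $kC_G(T)$ is determined by its action on $k(G/T)(T)=kW$. This proves uniqueness. The two formulas follow from uniqueness and Proposition~\ref{Prop:brauer}(b),(c). We prove existence in three steps.

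\smallbreak
\emph{Step 1: There is a central idempotent $w\in kW$ that acts as $\eps_M(T)$ on every~$M(T)$.}
Let $w$ be the image of $1\in kW$ under $\eps_{k(G/T)}(T)$. Every element of $M(T)$ lifts to~$M^T$, so it is the image of~$1$ under the Brauer quotient of some homomorphism $k(G/T)\to M$. By naturality, $\eps_M(T)$ is multiplication by~$w$. On $kW$ this map is idempotent and $kW$-linear, so $w$ is a central idempotent.

\smallbreak
\emph{Step 2: If $nT$ has a non-zero coefficient $\mu$ in~$w$, then $n$ acts trivially on $E=T/\Phi(T)$.}
For $Y\in\cK(T)$, the complex $\Res^G_T\Ind_T^GY=kG\otimes_{kT}Y$ has the natural direct summands $1\otimes Y=Y$ and $n\otimes Y={}^nY$. Consider the composite
\[
Y\longrightarrow\Res^G_T\Ind_T^GY\xrightarrow{\ \Res(\eps)\ }\Res^G_T\Ind_T^GY\longrightarrow{}^nY
\]
in $\stperm(T)$. Take $Y$ inflated from~$E$ and apply $\bar\Psi^{\Phi(T)}$. We obtain morphisms $\theta_Y\colon Y\to{}^nY$ in $\stmod(kE)$, natural in $Y\in\cK(E)$ and compatible with suspension. By the definition of~$w$, the morphism $\theta_k$ is the scalar~$\mu$.

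Every morphism of $\stmod(kE)$ is a fraction of morphisms of~$\cK(E)$, so $\theta$ is natural on $\stmod(kE)$. Apply this to a class $\zeta\in\Hm^1(E,k)$, seen as a morphism $k\to\Sigma k$. We get $\mu\,\zeta=\mu\,{}^n\zeta$. Hence $n$ acts trivially on $\Hm^1(E,k)=\Hom(E,k)$, and therefore on~$E$.

\smallbreak
\emph{Step 3: The idempotent $w$ lifts to the center of $kC_G(T)$.}
By Osima's theorem, a central idempotent of a modular group algebra is supported on $p$-regular elements (see~\cite{Pas69}). So each element in the support of~$w$ has a $p$-regular representative $n\in N_G(T)$. By Burnside's theorem, a $p'$-automorphism of~$T$ that is trivial on $T/\Phi(T)$ is the identity \cite[Theorem~5.1.4]{Gor68}. Step~2 thus gives $n\in C_G(T)$, and $w$ lies in the group algebra of $C_G(T)/Z(T)$.

Each $p$-regular element of $C_G(T)/Z(T)$ has a unique $p$-regular preimage in $C_G(T)$. Lifting $w$ term by term therefore gives a central element of $kC_G(T)$ that is idempotent modulo a nilpotent ideal. Its $p^s$-th power, for $s$ large, is the required~$z_T$.
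\end{proof}

\begin{Prop}
\label{Prop:upper-blocks}
Let $b$ be a block with defect group~$D$. If $\stperm(b)$ has a decomposition with $m$ non-zero factors, then $m\le c(D)$.
\end{Prop}

\begin{proof}
The factors give orthogonal projectors $\eps^1,\dots,\eps^m$ whose sum is multiplication by~$b$. Let $z^j_T$ be the idempotents of Lemma~\ref{Lem:projector}. Central idempotents of $kC_G(T)$ are determined by their action on $k(\Weyl{G}{T})$, so $z^1_T,\dots,z^m_T$ are orthogonal with sum $\Br_T(b)$.

Fix~$j$. The $p$-permutation modules generate, so $\eps^j_M\ne0$ for one of them. By Proposition~\ref{Prop:brauer}(d), we have $z^j_T\ne0$ for some $T\ne1$. Choose a block $e$ of $kC_G(T)$ with $z^j_Te=e$. Then $(T,e)$ is a $b$-Brauer pair. After conjugation we may assume, in the notation of Recollection~\ref{Rec:pairs}, that $T\le D$ and
\begin{equation}
\label{eq:climb}
z^j_T\,e_T=e_T.
\end{equation}
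Suppose that $T\prec T'\le D$. Applying $\Br_{T'}$ to~\eqref{eq:climb} and multiplying by~$e_{T'}$ shows that \eqref{eq:climb} holds for~$T'$ too. Repeating this, we reach a terminal subgroup $T_j$ of~$D$ that satisfies~\eqref{eq:climb}.

By orthogonality, a given subgroup satisfies~\eqref{eq:climb} for at most one~$j$. So $T_1,\dots,T_m$ are distinct, and Lemma~\ref{Lem:terminal} concludes.
\end{proof}

\section{Decomposition for cyclic and generalized quaternion defect}
\label{sec:dec}

We now show that both bounds are attained.

\begin{Rec}
\label{Rec:p-groups}
Let $R$ be a $p$-group with a unique subgroup $Z$ of order~$p$. By \cite[Lemma~7.4]{BG26}, the functor
\[
(\Psi^Z,\bar\Psi^1)\colon\stperm(R)\longrightarrow\stperm(R/Z)\times\stmod(kR)
\]
is an equivalence. For $R$ cyclic, it follows by induction that $(\bar\Psi^S)_{S<R}$ is an equivalence from $\stperm(R)$ to $\prod_{S<R}\stmod(k(R/S))$.
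\end{Rec}

Let $Q\le G$ be a non-trivial cyclic $p$-subgroup, or a generalized quaternion subgroup with center~$Z$ (for $p=2$). Nothing is assumed about the Sylow subgroups of~$G$. In the respective cases we consider the functor
\begin{align*}
F_Q=(\bar\Psi^S)_{S<Q}&\colon\stperm(G)\longrightarrow\textstyle\prod_{S<Q}\stmod\big(k(\Weyl{G}{S})\big),\\
F_Q=(\Psi^Z,\bar\Psi^1)&\colon\stperm(G)\longrightarrow\stperm(\Weyl{G}{Z})\times\stmod(kG).
\end{align*}
It has $c(Q)$ components, each indexed by a subgroup $S<Q$ that is the only subgroup of~$Q$ of its order.

\begin{Prop}
\label{Prop:ff}
The functor $F_Q$ is fully faithful on the thick subcategory generated by the modules $k(G/R)$ for $R\le Q$. If $M$ is a $p$-permutation module with $M(Q)\ne0$, then all components of $F_Q(M)$ are non-zero.
\end{Prop}

\begin{proof}
It suffices to show that $F_Q$ is bijective on $\Hom(k(G/R),Y)$ for $1\ne R\le Q$ and $Y\in\stperm(G)$. Restricting to~$R$ and composing with the inclusion $\iota\colon k\to k(G/R)$ of the base point gives the adjunction isomorphism
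\[
\Hom_{\stperm(G)}(k(G/R),Y)\cong\Hom_{\stperm(R)}(k,\Res^G_RY).
\]
Let $S$ index a component of~$F_Q$. If $S\not\le R$, then $|S|>|R|$ and $(G/R)^S$ is empty. If $S\le R$, then $S$ is the only subgroup of~$R$ of its order, so $(G/R)^S=N_G(S)/R$. In that case $\Psi^S(k(G/R))$ is induced from the trivial module of $R/S\le\Weyl{G}{S}$, and $\Psi^S(\iota)$ is again the inclusion of the base point. The corresponding adjunctions thus identify the effect of~$F_Q$ on $\Hom(k(G/R),Y)$ with the effect on $\Hom(k,\Res^G_RY)$ of one of the equivalences of Recollection~\ref{Rec:p-groups}. So it is bijective.

For the second statement, we have $M(S)(Q)=M(Q)\ne0$ and $Q/S\ne1$. Hence $M(S)$ is not projective over $\Weyl{G}{S}$, that is, $\bar\Psi^S(M)\ne0$.
\end{proof}

\begin{Thm}
\label{Thm:modules}
Let $M$ be an indecomposable $p$-permutation $kG$-module with vertex~$Q$. In $\stperm(G)$, it is a direct sum of $c(Q)$ indecomposable objects, and it has no decomposition with more non-zero summands.
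\end{Thm}

\begin{proof}
By Proposition~\ref{Prop:upper-modules}, it suffices to write $M$ as a sum of $c(Q)$ non-zero objects. If $Q=1$, then $M$ is projective and vanishes in $\stperm(G)$. Otherwise $\bar\Psi^1(M)\ne0$, which settles the case $c(Q)=1$. In the remaining cases, Proposition~\ref{Prop:ff} shows that $\End_{\stperm(G)}(M)$ is a product of $c(Q)$ non-zero rings.
\end{proof}

\begin{Thm}
\label{Thm:blocks}
Let $b$ be a block of~$kG$ with defect group~$D$.
\begin{enumerate}[\rm(a)]
\item If $D$ is neither cyclic nor generalized quaternion, then $\StPerm(b)$ is indecomposable.
\item If $D$ is cyclic, the functors $\bar\Psi^S$ give an equivalence
\[
\StPerm(b)\isoto\prod_{S<D}\StMod\big(k(\Weyl{G}{S})\,b_S\big).
\]
\item If $D$ is generalized quaternion with center~$Z$, then $\Psi^Z$ and $\bar\Psi^1$ give an equivalence
\[
\StPerm(b)\isoto\StPerm(b_Z)\times\StMod(kGb).
\]
\end{enumerate}
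All factors in {\rm(b)} and {\rm(c)} are indecomposable. The same statements hold for the compact parts.
\end{Thm}

\begin{proof}
The functors preserve coproducts and compact objects. With Remark~\ref{Rem:big}, this reduces us to compact parts. If $D=1$, all $kGb$-modules are projective and $\stperm(b)=0$. So let $D\ne1$. The module $M=b\,k(G/D)$ has $M(D)=b_D\,k(\Weyl{G}{D})\ne0$. It is thus not projective, and $\stperm(b)\ne0$. Part~(a) now follows from Proposition~\ref{Prop:upper-blocks}.

In cases (b) and~(c), the generators of $\stperm(b)$ have vertices in~$D$. So $F_D$ is fully faithful on $\stperm(b)$ by Proposition~\ref{Prop:ff}. It lands in the stated product because $b$ acts on Brauer quotients at~$S$ as~$b_S$. Its essential image is thick, since $\stperm(b)$ is idempotent-complete.

The factor indexed by~$S$ is generated by the $p$-permutation $k(\Weyl{G}{S})\,b_S$-modules~$L$. View such an~$L$ as a $kN_G(S)$-module and let $L'$ be the induced $kG$-module. By the Mackey formula, $L$ is a summand of $L'(S)$, hence of $b_SL'(S)=(bL')(S)$. So $L$, placed in its factor, is a summand of $F_D(bL')$. This proves essential surjectivity.

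The $c(D)$ factors are non-zero, by Proposition~\ref{Prop:ff} applied to~$M$. By Proposition~\ref{Prop:upper-blocks}, none of them decomposes further.
\end{proof}

\begin{Exa}
Let $p=2$ and $G=S_3\times C_4$. The Sylow subgroup is $C_2\times C_4$, so $\StPerm(G)$ is indecomposable as a tt-category. There are two blocks, with defect groups $C_2\times C_4$ and~$C_4$. As a triangulated category, $\StPerm(G)$ therefore has $1+2=3$ indecomposable factors.
\end{Exa}

\section{Semi-orthogonal decompositions}
\label{sec:sod}

A \emph{semi-orthogonal decomposition} is a pair $(\cA,\cB)$ of thick subcategories with $\Hom(\cB,\cA)=0$ such that every object~$X$ fits in an exact triangle $B\to X\to A\to\Sigma B$ with $A\in\cA$ and $B\in\cB$. We write $\Hom^\bullet(X,Y)=\bigoplus_{n\in\mathbb{Z}}\Hom(X,\Sigma^nY)$.

\begin{Rec}
\label{Rec:u}
We borrow a construction from the twisted cohomology of \cite[Part~II]{BG25}. Let $N$ be a normal subgroup of index~$p$ in~$G$ and $\tau$ a generator of~$G/N$. Let $u_N$ be the complex
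\[
k(G/N)\xrightarrow{\ \tau-1\ }k(G/N)\longrightarrow k
\]
in homological degrees $2,1,0$, ending with the augmentation. The inclusion in degree zero is a map $\alpha_N\colon\unit\to u_N$, whose cone is built from two copies of $k(G/N)$. The norm element gives a quasi-isomorphism $\beta_N\colon\Sigma^2\unit\to u_N$.

Let $S$ be a $p$-subgroup. If $S\le N$, then $\Psi^S(\beta_N)$ is still a quasi-isomorphism. If $S\not\le N$, then $\Psi^S(u_N)=k$, $\Psi^S(\alpha_N)=\id$ and $\Psi^S(\beta_N)=0$. In particular, the support of $\cone(\beta_N)$ is the union of the strata of the subgroups $S\not\le N$.
\end{Rec}

\begin{Rec}
\label{Rec:idempotents}
A closed subset $Y\subseteq\Spc(\cK(G))$ has an idempotent triangle $\ee_Y\to\unit\to\ff_Y\to\Sigma\ee_Y$ in $\DPerm(G)$, see~\cite{BF11}. Tensoring with $\ff_Y$ is the localization away from~$Y$, and $\ee_Y$ annihilates every compact object whose support avoids~$Y$. We have $\ee_{Y\sqcup Y'}=\ee_Y\oplus\ee_{Y'}$. A coproduct-preserving tt-functor sends $\ff_Y$ to the idempotent of the preimage of~$Y$. When $Y$ is the set of closed points we simply write~$\ff$. Then $\Hom_{\stperm(G)}(A,B)=\Hom_{\DPerm(G)}(A,\ff\otimes B)$ for $A,B\in\cK(G)$.
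\end{Rec}

\begin{Thm}
\label{Thm:sod}
Let $P$ be a $p$-group and $X,Y\in\stperm(P)$. Then $\Hom^\bullet(X,Y)$ is zero if $X$ and $Y$ have disjoint supports, and is infinite-dimensional otherwise. Consequently, every semi-orthogonal decomposition of $\stperm(P)$ is orthogonal.
\end{Thm}

\begin{proof}
The last sentence follows because disjointness is symmetric. We have $\Hom^\bullet(X,Y)=\Hom^\bullet(\unit,X^\vee\otimes Y)$, and $X^\vee\otimes Y$ vanishes exactly when the supports are disjoint. So we must show that an object~$X$ with $\Hom^\bullet(\unit,X)$ finite-dimensional is zero. We use induction on~$|P|$. Replacing $X$ by $X\oplus\Sigma X$, we assume that $X$ is a complex.

For $H\le P$, let $\cC_H$ be the thick subcategory of those $A\in\cK(P)$ for which
\[
\Hom^\bullet_{\DPerm(P)}\big(\unit,\ee_{\{\cM(H)\}}\otimes X\otimes A\big)
\]
is finite-dimensional. The spaces $\Hom^\bullet$ in $\cK(P)$ are finite-dimensional. Hence, by the idempotent triangle, $\Hom^\bullet_{\stperm(P)}(\unit,X\otimes A)$ is finite-dimensional if and only if $A$ lies in every~$\cC_H$. In particular $\unit\in\cC_H$. Moreover, $\cC_H$ contains every~$A$ with $\Psi^H(A)$ acyclic, since the support of such an~$A$ avoids~$\cM(H)$.

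Let $N$ be a maximal subgroup of~$P$. We claim that $k(P/N)\in\cC_H$ for all~$H$. If $H\not\le N$, then $\Psi^H(k(P/N))=0$. If $H\le N$, consider the objects of $\cK(P/N)$ whose inflation lies in~$\cC_H$. They form a thick subcategory that contains $k$ and all acyclic complexes. As $k$ generates $\Db(k(P/N))$, this subcategory is all of $\cK(P/N)$. This proves the claim.

By adjunction, $\Hom^\bullet_{\stperm(N)}(\unit,\Res^P_NX)$ is therefore finite-dimensional. The induction hypothesis gives $\Res^P_NX=0$ for every maximal subgroup~$N$.

From now on we work in $\stperm(P)$. Let $X'$ be any object with zero restriction to all proper subgroups and with $\Hom^\bullet(\unit,X')$ finite-dimensional and non-zero. Then $X'\otimes\alpha_N$ is invertible, so $X'\otimes\cone(\beta_N)$ is the cone of a morphism $\Sigma^2X'\to X'$. A non-zero finite-dimensional graded vector space is not isomorphic to its double shift. Hence $X'\otimes\cone(\beta_N)$ has the same properties as~$X'$.

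The tensor product of the $\cone(\beta_N)$ over all maximal subgroups~$N$ is zero, because its Brauer quotient at every proper subgroup is acyclic. So no such $X'$ exists, and $\Hom^\bullet(\unit,X)=0$. We have shown that $\Hom^\bullet(k(P/Q),X)=0$ for all $Q\le P$. Thus $X=0$.
\end{proof}

This fails for general groups, even those with a single block. The example below imitates the semi-orthogonal decompositions of root stacks found by Ishii and Ueda~\cite{IU15}.

\begin{Prop}
\label{Prop:sod}
Let $p$ be odd and $G=L\times C$, with $L$ dihedral of order~$2p$ and $C$ cyclic of order~$p$. Then $\stperm(G)$ is indecomposable, but it has a semi-orthogonal decomposition $(\cA,\cB)$ with $\cA\ne0$ and $\cB\ne0$.
\end{Prop}

\begin{proof}
Let $S$ be the subgroup of order~$p$ in~$L$. The Sylow subgroup $P=S\times C$ is normal and self-centralizing. So $kG$ has a single block, and $\stperm(G)$ is indecomposable by Theorem~\ref{Thm:blocks}.

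Let $\sigma$ be the sign representation of~$L$, and let $P_k$ and $P_\sigma$ be the projective covers of the $kL$-modules $k$ and~$\sigma$. They are uniserial of length~$p$ with alternating composition factors. This gives an acyclic complex
\[
K=(0\to k\to P_k\to P_\sigma\to\sigma\to0)
\]
with $\sigma$ in degree zero. Its complex of fixed points $K^L=(k\isoto k\to0\to0)$ is acyclic too. We inflate $K$ and its terms to~$G$.

Each subgroup $H$ of order~$p$ contributes one point $x_H$ to $\Spc(\stperm(G))$, and $P$ contributes none. As $\Psi^1(K)$ and $\Psi^C(K)$ are acyclic, the support of~$K$ in $\stperm(G)$ consists of points $x_H$ with $H\ne C$. It contains~$x_S$, because $\Psi^S(K)=\sigma\oplus\Sigma^3k$. The point $x_S$ is closed in $\Spc(\stperm(G))$, because $\psi^S$ has closed image. On the other hand, the closed subset
\[
Y=\supp(k(G/L))\cup\supp(\cone(\beta_L))
\]
of $\Spc(\cK(G))$ contains all closed points and all $x_H$ with $H\ne S$, but not~$x_S$. Hence $K=A\oplus A'$ in $\stperm(G)$, with $\supp(A)=\{x_S\}$ and $\supp(A')\subseteq Y$. Localizing away from~$Y$ kills $A'$ and leaves $A$ unchanged, so
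\[
\Hom^\bullet_{\stperm(G)}(k,A)=\Hom^\bullet_{\DPerm(G)}(k,K\otimes\ff_Y).
\]

We claim that this is zero. The set $Y$ is the preimage, under the map induced by inflation, of the two closed points of $\Spc(\cK(G/L))$. So $\ff_Y$ is inflated from $G/L=C$. The functor $V\mapsto\Hom^\bullet(k,K\otimes\Infl V)$ on $\DPerm(C)$ is homological and preserves coproducts. It sends a permutation module~$V$ to the homology of $K^L\otimes V^C$, which is zero. It therefore vanishes identically, and the claim follows.

Let $\cA$ be the thick subcategory generated by~$A$, and let $\cB$ consist of the objects~$B$ with $\Hom^\bullet(B,A)=0$. Then $\cB$ contains~$k$. It also contains every object whose support avoids~$x_S$, such as $A'$, $P_k$, $P_\sigma$ and $k(G/H)$ for $H<P$. So the cones of $\sigma\to K$ and of $K\to A$ lie in~$\cB$, and hence so does the cone of their composite. As $k(G/P)=k\oplus\sigma$, every generator of $\stperm(G)$ fits in a triangle of the required form. Since $\Hom(\cB,\cA)=0$, such triangles are functorial, and the objects that admit one form a thick subcategory. Thus $(\cA,\cB)$ is a semi-orthogonal decomposition.
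\end{proof}

\begin{Rem}
We have not determined exactly which blocks admit a semi-orthogonal decomposition that is not orthogonal. The groups $C_p\times C_p$ and $D_{2p}\times C_p$ show that no criterion in terms of the defect group alone exists.
\end{Rem}

\section{Idempotent-completion}
\label{sec:idem}

We look for an object of $\stperm(G)$ that is not isomorphic to a complex. By Thomason~\cite{Tho97}, this is a question about Grothendieck groups, which suggests comparing the Euler characteristics of the various Brauer quotients.

Let $E$ be an elementary abelian $p$-group of rank $r\ge1$. Call a finitely generated $kE$-module~$U$ \emph{transverse} if it is defined over~$\FF_p$ and is free over every proper subgroup. We write $Z_U\subseteq\cV_E\smallsetminus\{\cM(1)\}$ for its support in $\stmod(kE)$.

\begin{Lem}
\label{Lem:transverse}
There is a transverse module of dimension $d\,p^{r-1}$ with $d$ prime to~$p$. For every transverse module~$U$, the set $Z_U\cup\{\cM(1),\cM(E)\}$ is closed in $\Spc(\cK(E))$.
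\end{Lem}

\begin{proof}
Choose $d\ge r$ prime to~$p$ and elements $a_1,\dots,a_r$ of $\FF=\FF_{p^d}$ that are linearly independent over~$\FF_p$. Let $g_1,\dots,g_r$ be a basis of~$E$ and put $t=\sum a_i(g_i-1)\in\FF E$. The algebra $\FF E/(t)$ has dimension $p^{r-1}$ over~$\FF$. Let $N<E$ be maximal and let $J$ be the radical of~$\FF E$. By the choice of the~$a_i$, the element $t$ and the radical of $\FF N$ span $J/J^2$. So $\FF N\to\FF E/(t)$ is surjective, hence bijective. Thus $k\otimes_{\FF_p}\FF E/(t)$ is transverse, of the required dimension.

Now let $U=k\otimes_{\FF_p}U_0$ be transverse. The set $Z_U\cup\{\cM(1)\}$ is closed in the open stratum~$\cV_E$, and the stratum of~$E$ is $\{\cM(E)\}$. So it suffices to show that the closure of~$Z_U$ avoids the stratum of every~$H$ with $1<H<E$.

Choose maximal subgroups $N$ and~$N'$ with $H\le N$ and $H\not\le N'$. In the derived category, $\zeta_N=\beta_N^{-1}\alpha_N$ is a class in $\Hm^2(E,\FF_p)$. It vanishes nowhere on the support of~$U_0$ in $\Proj\Hm^\bullet(E,\FF_p)$, because $U_0\otimes\cone(\alpha_N)$ is perfect. The same holds for~$\zeta_{N'}$. This support is therefore affine as well as projective, so it consists of finitely many points with finite residue fields. The values of $\zeta_N/\zeta_{N'}$ at these points are roots of unity. Hence, for some $q\ge1$, the class $\zeta_N^q-\zeta_{N'}^q$ vanishes on the support of~$U_0$, and thus on~$Z_U$.

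Consider the morphism
\[
s=(\alpha_N\otimes\beta_{N'})^{\otimes q}-(\beta_N\otimes\alpha_{N'})^{\otimes q}\colon\ \Sigma^{2q}\unit\longrightarrow(u_N\otimes u_{N'})^{\otimes q}
\]
of $\cK(E)$. In $\Db(kE)$ it is identified with $\zeta_N^q-\zeta_{N'}^q$, so the closed set $\supp(\cone(s))$ contains~$Z_U$. By Recollection~\ref{Rec:u}, the functor $\Psi^H$ sends the first term of~$s$ to zero and the second to a quasi-isomorphism. So $\supp(\cone(s))$ avoids the stratum of~$H$.
\end{proof}

\begin{Lem}
\label{Lem:Y}
Let $D\ne1$ be a $p$-group, $F=\Phi(D)$, and $U$ a transverse module over $E=D/F$. There is an object $Y\in\stperm(D)$ with $\bar\Psi^F(Y)\cong U$ and $\bar\Psi^S(Y)=0$ for all $S\ne F$. Its restriction to every proper subgroup is zero.
\end{Lem}

\begin{proof}
Choose a complex in $\cK(E)$ isomorphic to~$U$ in $\stmod(kE)$, and let $X\in\stperm(D)$ be the image of its inflation. The support of~$X$ meets the stratum of~$F$ in $Z=\psi^F(Z_U)$. By Lemma~\ref{Lem:transverse}, and since $\psi^F$ is a closed embedding, $Z$ is closed in $\Spc(\stperm(D))$.

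Let $\Lambda$ be the union of the supports of $k(D/N)$ and $\cone(\beta_N)$ over all maximal subgroups $N<D$. This closed set avoids~$Z$, because $U\otimes k(D/N)$ is a projective $kE$-module and $F\le N$. We claim that $\Lambda$ contains the stratum of every $S\ne F$.

If $S\not\le F$, then $S\not\le N$ for some~$N$, and Recollection~\ref{Rec:u} applies. Let $S<F$. By Quillen's theorem~\cite{Qui71}, every point of the stratum of~$S$ comes from an elementary abelian subgroup $T/S\le\Weyl{D}{S}$. Since $S<F$, we have $T\ne D$, so $T\le N$ for some~$N$. Then $\Psi^S(k(D/N))$ restricts to a non-zero trivial module over~$T/S$, and the point lies in $\supp(k(D/N))$. This proves the claim.

So $\supp(X)$ is the disjoint union of the closed sets $Z$ and $\supp(X)\cap\Lambda$. Let $Y$ be the summand of~$X$ with support~$Z$. It has the stated images under the~$\bar\Psi^S$. The last assertion follows, since the $\bar\Psi^S$ commute with restriction and $U$ is free over the proper subgroups of~$E$.
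\end{proof}

\begin{Thm}
\label{Thm:idempotent}
Let $G$ be a finite group.
\begin{enumerate}[\rm(a)]
\item The Verdier quotient $\cK(G)/\Keq(G)$ is idempotent-complete if and only if $p^2$ does not divide~$|G|$.
\item Let $k$ be algebraically closed and let $b$ be a block with defect group~$D$. The factor of $\cK(G)/\Keq(G)$ cut out by~$b$ is idempotent-complete if and only if $|D|\le p$.
\end{enumerate}
\end{Thm}

\begin{proof}
We must decide whether every object of $\stperm(G)$, respectively of $\stperm(b)$, is isomorphic to a complex. If a block~$b$ has a defect group of order at most~$p$, then $\stperm(b)\simeq\stmod(kGb)$ by Theorem~\ref{Thm:blocks}, over any field. Every object of the latter comes from $\cK(G)$ by Recollection~\ref{Rec:functors}. This proves the two `if' statements.

For the converses, in case~(a) let $D$ be a Sylow $p$-subgroup and $i=1$. In case~(b), let $i\in(kGb)^D$ be a source idempotent. In both cases $\dim(ikGi)/|D|$ is prime to~$p$; for source algebras this is due to Puig, see \cite[\S\,44]{The95}. Assume that $|D|\ge p^2$.

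\smallbreak
\emph{Reduction to~$D$.}
As a $(kD,kD)$-bimodule, $ikGi$ is a summand of~$kG$, hence a direct sum of bimodules $k[DgD]$. Let $g_1,\dots,g_m$ index, with multiplicity, the summands with $g\in N_G(D)$. The others have dimension divisible by~$p|D|$, so $m$ is prime to~$p$. The functors $I=kGi\otimes_{kD}-$ and $R=i\cdot(-)$ are direct summands of induction and restriction. So they pass to the stable permutation categories.

Let $F=\Phi(D)$ and let $r$ be the rank of $E=D/F$. Take $U$ transverse of dimension $d\,p^{r-1}$ with $d$ prime to~$p$, and $Y$ as in Lemma~\ref{Lem:Y}. In case~(b), the object $I(Y)$ lies in $\stperm(b)$. We claim that $I(Y)$ is not isomorphic to a complex.

Suppose that it is. Then $RI(Y)$ is isomorphic to some $C\in\cK(D)$. Since $Y$ vanishes on proper subgroups, we have $RI(Y)\cong\bigoplus_{j=1}^m{}^{g_j}Y$. Hence $\Psi^S(C)$ is perfect for $S\ne F$, while $\Psi^F(C)$ is isomorphic in $\stmod(kE)$ to the transverse module $U'=\bigoplus_j{}^{g_j}U$. Note that
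\begin{equation}
\label{eq:dimension}
\dim U'=m\,d\,p^{r-1}\not\equiv0\pmod{p^r}.
\end{equation}
We write $\chi$ for the Euler characteristic of a complex. Modulo~$p^r$, it is an invariant of isomorphism classes in $\stmod(kE)$. Recall also that the $p$-permutation modules of a $p$-group are permutation modules.

\smallbreak
\emph{The cyclic case.}
Here $r=1$ and $F\ne1$. So $C$ is perfect, and $p$ divides $\chi(C)$. Every finite $D$-set~$X$ satisfies $|X^F|\equiv|X|$ modulo~$p$. Hence $p$ divides $\chi(\Psi^FC)$, contradicting~\eqref{eq:dimension}.

\smallbreak
\emph{The non-cyclic case.}
Here $r\ge2$. The support of $\Psi^F(C)$ in $\Spc(\cK(E))$ is contained in the union of the two disjoint sets
\[
Z_{U'}\cup\{\cM(1),\cM(E)\}\qquad\text{and}\qquad\{\cM(H)\mid 1<H<E\}.
\]
Both are closed, by Lemma~\ref{Lem:transverse}. Let $C'\in\cK(E)$ be the summand of $\Psi^F(C)$ supported on the first set. Then $C'\cong U'$ in $\stmod(kE)$, and $\Psi^H(C')$ is acyclic for $1<H<E$. As $E$ is not cyclic, this applies to $H=\langle g\rangle$ for every $g\ne1$.

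By the orbit-counting lemma, $|E|$ divides $\sum_{g\in E}|X^g|$ for every finite $E$-set~$X$. Taking the alternating sum over the terms of~$C'$, we find
\[
\chi(C')=\sum_{g\in E}\chi\big(\Psi^{\langle g\rangle}C'\big)\equiv0\pmod{p^r}.
\]
This again contradicts~\eqref{eq:dimension}.
\end{proof}

\end{document}
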